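\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,tabularx,array}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bn}{\mathbf n}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{publishedinput}[theorem]{Input}
\numberwithin{equation}{section}

\title[Hardy--Littlewood--Chowla correlations]{Hardy--Littlewood--Chowla Correlations\\Across All Shift Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11N36, 11N32}
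\keywords{Hardy--Littlewood--Chowla conjecture, Liouville function, prime tuples, short intervals, sieve weights}

\begin{document}

\begin{abstract}
Write $\lambda$ and $\Lambda$ for the Liouville and von Mangoldt functions. We prove that
\[
 \sum_{n\le x}\lambda(n+h_1)\cdots\lambda(n+h_k)\,\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)=o(x)
\]
for almost all $h_1\le H$, the other shifts being fixed, whenever $H\le x$ tends to infinity with $x$, however slowly. This was known for $H\ge(\log x)^{\ell+\varepsilon}$. The normalized correlations are moreover square-summable: among any fixed finite set of values of $h_1$, at most $O(\delta^{-2})$ give a sum larger than $\delta x$ once $x$ is large. We also prove the Matom\"aki--Radziwi\l\l{} theorem for intervals of any growing length that start at a prime. All of this holds with prime values of polynomials in place of prime tuples.

The main step shows that a two-point correlation of bounded multiplicative functions is unaffected by the large primes of a sieve of positive level and arbitrary dimension, with an error that is small compared with the density of the sifted set. It is proved by iterating a Cauchy--Schwarz step which squares the size of a correlation and doubles the number of marked prime factors of its arguments.
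\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

For $k\ge1$, $\ell\ge0$ and distinct fixed shifts, the Hardy--Littlewood--Chowla conjecture asserts that
\begin{equation}\label{eq:hlc}
 \sum_{n\le x}\lambda(n+h_1)\cdots\lambda(n+h_k)\,\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)=o(x).
\end{equation}
The cases with two factors are now theorems. For $(k,\ell)=(2,0)$, Tao \cite{Tao} proved the logarithmically weighted form, and Helfgott--Radziwi\l\l{} \cite{HR} and Pilatte \cite{Pil} made it quantitative. Guo \cite{Guo} carried Pilatte's bound to all shifts $h\le x$ outside a set that is sparse at every scale. The unweighted form was proved by OpenAI \cite{OAI}. The case $(k,\ell)=(1,1)$ was opened by L\"u, Wang and Wu \cite{LWW}, and Lichtman \cite{Li26} and Hughes \cite{Hug} obtained explicit logarithmic savings in both cases.

With three or more factors, the literature treats \eqref{eq:hlc} on average over a shift $h_1\le H$. When $\ell=0$, Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT} allow $H$ to grow arbitrarily slowly. When $\ell\ge1$, Lichtman \cite{Li22} needs $H$ to exceed every power of $\log x$, and Lichtman and Ter\"av\"ainen \cite{LT} need $H\ge(\log x)^{\ell+\varepsilon}$. The last threshold is a natural one. Prime $\ell$-tuples have density $O((\log x)^{-\ell})$, so for smaller $H$ they are sparse enough to lie entirely among the exceptional intervals of the known short-interval theorems.

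We remove the threshold. Throughout, $P_1,\dots,P_\ell\in\Z[X]$ are fixed distinct irreducible polynomials with positive degrees and positive leading coefficients, $\ell\ge1$, and $P=P_1\cdots P_\ell$ has no fixed prime divisor. We let $\Lambda$ vanish at nonpositive integers. For a sequence $b$ with $|b|\le1$, put
\[
 \Lambda_P(n)=\prod_{j=1}^\ell\Lambda(P_j(n)),\qquad
 \cC_x(h;b)=\frac1x\sum_{n\le x}\lambda(n+h)\,b(n)\,\Lambda_P(n).
\]
The sum in \eqref{eq:hlc} arises from $P_j(n)=n+a_j$ and $b(n)=\prod_{i\ge2}\lambda(n+h_i)$. (If $\prod_j(n+a_j)$ has a fixed prime divisor, then \eqref{eq:hlc} is trivial.)

\begin{theorem}[Every shift scale]\label{thm:main}
There is $c=c(P)>0$ such that, uniformly for $100\le H\le x$ and $|b|\le1$,
\[
 \frac1H\sum_{h\le H}|\cC_x(h;b)|\ll_P(\log\log H)^{-c}.
\]
The same bound holds with the M\"obius function $\mu$ in place of $\lambda$.
\end{theorem}

No lower bound for $H$ in terms of $x$ is imposed. Since $b$ is arbitrary, the number of further Liouville factors and their shifts may depend on $x$ in any way. Markov's inequality gives a formulation with one exceptional set, in the manner of \cite{Guo}.

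\begin{corollary}[One exceptional set]\label{cor:set}
For every $x$ and $b$ there is a set $\mathcal E$ such that $|\cC_x(h;b)|\le(\log\log h)^{-c/2}$ for all $h\in[100,x]\setminus\mathcal E$, and
\[
 |\mathcal E\cap[1,H]|\ll_P H(\log\log H)^{-c/2}\qquad(100\le H\le x).
\]
\end{corollary}

Among fixed shifts the number of exceptions is bounded.

\begin{theorem}[Boundedly many exceptional shifts]\label{thm:bessel}
There is a constant $C_P$ such that, for every finite set $\mathcal H\subset\N$,
\[
 \limsup_{x\to\infty}\ \sup_{|b|\le1}\ \sum_{h\in\mathcal H}|\cC_x(h;b)|^2\le C_P.
\]
\end{theorem}

For example, there is a function $H(x)\to\infty$ such that each of the sums
\[
 \sum_{n\le x}\Lambda(n)\Lambda(n+2)\lambda(n+h),\qquad
 \sum_{n\le x}\Lambda(n)\lambda(n+1)\lambda(n+h)
\]
exceeds $\delta x$ in modulus for only $O(\delta^{-2})$ shifts $h\le H(x)$.

The short-interval theorem of Matom\"aki and Radziwi\l\l{} \cite{MR} also survives when the left endpoint is restricted to the primes.

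\begin{theorem}[Short intervals starting at primes]\label{thm:mr}
There is $c=c(P)>0$ such that, uniformly for multiplicative $f:\N\to[-1,1]$ and integers $100\le H\le x$,
\[
 \sum_{x<n\le2x}\Lambda_P(n)\Bigl|\frac1H\sum_{h\le H}f(n+h)-\frac1x\sum_{x<m\le2x}f(m)\Bigr|^2\ll_P\frac{x}{(\log\log H)^c}.
\]
\end{theorem}

Take $P(n)=n$. For any $\varepsilon,\delta>0$ there is then a constant $H$ with the following property. For large $x$, and for all but a proportion $\delta$ of the primes $p\in(x,2x]$, the interval $(p,p+H]$ contains both a sign change of $\lambda$ and an $x^\varepsilon$-smooth number.

The three theorems follow from one estimate, in which no shift is averaged. Let $\rho(p)$ be the number of roots of $P$ modulo $p$, and put
\[
 \Delta(w)=\prod_{p\le w}\Bigl(1-\frac{\rho(p)}p\Bigr),\qquad
 \nu_w(n)=\frac{\1[\,p\nmid P(n)\text{ for all }p\le w\,]}{\Delta(w)}.
\]

\begin{theorem}[Sieve transference]\label{thm:transfer}
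There are $\eta,c>0$, depending only on $P$, such that every large $x$ admits a weight $\nu\ge0$ with the following properties.
\begin{enumerate}
\item $\sum_{n\le2x}\nu(n)\ll x$, and $\nu(n)\gg_P(\log x)^\ell$ if $P(n)$ has no prime factor up to $x^\eta$.
\item Fix $A_0\ge1$. Let $1\le h_1<h_2\le H\le x$ with $P(-h_1)P(-h_2)\ne0$, and let $w\ge100$ satisfy $(\log H)^{1/A_0}\le\log w\le(\log x)^{1/4}$. Then for all multiplicative $f_1,f_2$ bounded by $1$ and every interval $I\subseteq[1,2x]$,
\[
 \sum_{n\in I}\bigl(\nu(n)-\nu_w(n)\bigr)f_1(n+h_1)f_2(n+h_2)\ll_{P,A_0}\frac{x}{(\log\log w)^c}.
\]
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\caption{Results on \eqref{eq:hlc} with unweighted sums.}
\small
\begin{tabularx}{\textwidth}{@{}l l >{\raggedright\arraybackslash}X@{}}
\toprule
Result & factors & shifts\\
\midrule
\cite{OAI,LWW,Li26,Hug} & $k+\ell=2$ & fixed, no exceptions\\
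\cite{MRT} & $\ell=0$ & almost all $h_1\le H$, any $H\to\infty$\\
\cite{Li22} & any & almost all, $\log H/\log\log x\to\infty$\\
\cite{LT} & any & almost all, $H\ge(\log x)^{\ell+\varepsilon}$\\
Theorem~\ref{thm:main} & any & almost all, any $H\to\infty$\\
Theorem~\ref{thm:bessel} & any & fixed, $O(\delta^{-2})$ exceptions at height $\delta$\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Doubling.}
Consider a correlation $\sum_n\sigma(n)F(n)G(n+h)$, where $\sigma$ is a sieve weight of mean zero and $F,G$ are unchanged on multiplication by certain primes. Write $n=Am$, and let $\Gamma\mid n+h$, where $A$ and $\Gamma$ are made of those primes and $A/\Gamma$ is a power of $\log x$. Cauchy--Schwarz in $(m,\Gamma)$ removes $F$ and pairs $n$ with $\wt n=\wt Am$. The integers $A(\wt n+h)/\Gamma$ and $\wt A(n+h)/\Gamma$ differ by a small multiple of $h$, so the result is again a two-point correlation.

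A single such step is not new. Removing a cofactor in this way goes back at least to K\'atai \cite{Kat}, and the cross-multiplication appears in the determinant method used in \cite{LWW,Li26,Hug}. To the best of our recollection, the variant with a second divisor $\Gamma$ is due to OpenAI, in work on the largest prime factors of consecutive integers. One step does not gain enough to pay for a sieve of large dimension.

\paragraph{The gain from iteration.}
We arrange that each step doubles the number of marked prime factors of the two arguments. After $i$ steps a large correlation still has size $(\log x)^{-O(2^i)}$, while its arguments lie in a set of density $(\log x)^{-\Omega(i2^i)}$. For a large constant $i$ this contradicts a mean-square bound, which comes from the cancellation in $\sigma$. Integers with very many prime factors also drive the trace arguments of \cite{LWW,Li26}, but the paths there have length growing with $x$. Here only boundedly many values of $\sigma$ are ever multiplied together, and this is what permits a sieve of positive level.

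\paragraph{Matching divisors.}
Each step needs a divisor $\Gamma$ of prescribed size. For the first five steps we find it by the Fourier method of Maier and Tenenbaum \cite{MT}. These steps also accumulate a reserve of factors, any eight of which have divisors of every size in a long range. A wasteful iteration, whose cost grows like $3.5^t$, enlarges the reserve. An economical iteration, whose cost grows like $2^t$, then spends it.

Section~\ref{sec:inputs} lists the results that we quote. Section~\ref{sec:stage} constructs $\nu$ and reduces Theorem~\ref{thm:transfer} to one range of sifting primes. Section~\ref{sec:divisors} finds the divisors, Section~\ref{sec:chains} sets up the doubling, and Section~\ref{sec:discharge} runs the two iterations. Theorems~\ref{thm:main}, \ref{thm:bessel} and~\ref{thm:mr} are deduced in Section~\ref{sec:consequences}.

\section{Notation and published inputs}\label{sec:inputs}

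Implied constants may depend on $P$ and $A_0$. We write $O(L^{-\infty})$ for a quantity that is $O_k(L^{-k})$ for every $k$, and $\omega(n)$ for the number of distinct prime factors of $n$. Landau's prime ideal theorem gives $\Delta(w)\asymp(\log w)^{-\ell}$. We also use the prime number theorem modulo $101$ with its classical error term.

\begin{publishedinput}[Fundamental lemma {\cite[Chapters 18--19]{Kou}}]\label{in:sieve}
Fix $g\ge1$, and for each prime $p\le z$ let $\Omega_p$ be a set of at most $g$ classes modulo $p$. For $k\ge1$, the number of integers in an interval of length $X$ that avoid every $\Omega_p$ is
\[
 X\prod_{p\le z}\Bigl(1-\frac{|\Omega_p|}p\Bigr)\bigl(1+O_g(k^{-k/2})\bigr)+O_g\bigl(z^k(\log z^k)^g\bigr).
\]
If always $|\Omega_p|<p$, then any set of primes up to $z$ has upper-bound sieve weights $\xi_q$ with $\xi_1=1$ and $|\xi_q|\le1$, supported on squarefree $q\le z^{k_0(g)}$ composed of those primes, whose main term is between one and two times the corresponding Euler product.
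\end{publishedinput}

\begin{publishedinput}[Short averages {\cite[Theorem 1]{MR}, \cite[Theorems 1.1 and 1.6]{MRT}}]\label{in:mr}
There is an absolute $c_0>0$ such that, for integers $100\le H\le x$ and multiplicative $f:\N\to[-1,1]$,
\[
 \sum_{x<n\le2x}\Bigl|\frac1H\sum_{h\le H}f(n+h)-\frac1x\sum_{x<m\le2x}f(m)\Bigr|^2\ll\frac{x}{(\log H)^{c_0}},
\]
and, if $f$ is $\lambda$ or $\mu$,
\[
 \frac1{H^2}\sum_{h_1,h_2\le H}\Bigl|\sum_{n\le x}f(n+h_1)f(n+h_2)\Bigr|\ll\frac{x}{(\log H)^{c_0}}.
\]
\end{publishedinput}

\begin{publishedinput}[Two-point Chowla {\cite[Theorem 1.1]{OAI}, \cite[Corollary 9]{Hug}}]\label{in:chowla}
For fixed positive integers $q$ and $b_1\ne b_2$, one has $\sum_{n\le x}\lambda(qn+b_1)\lambda(qn+b_2)=o(x)$.
\end{publishedinput}

The sources of Input~\ref{in:chowla} are preprints. It is used only for Theorem~\ref{thm:bessel}.

\section{Sieve weights and the one-stage estimate}\label{sec:stage}

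\subsection{Constants}
Put
\[
 B=8\deg P+9,\qquad \kappa=100B+1000,\qquad \beta=10^{-13}.
\]
For an integer $s\ge6$ set $r=2^{s-5}$ and $D=\kappa\,3.5^s$. Since $r2^s=4^s/32$, we may fix $s$ so large that
\begin{equation}\label{eq:s}
 2^s\beta\ge3,\qquad r2^s\beta\log2\ge7D.
\end{equation}
With $k_0=k_0(\deg P)$ from Input~\ref{in:sieve}, fix $0<\eta<1/10$ such that $2^{s+r+1}k_0\eta\le1/10$.

\subsection{The weight}
Let $z=x^{1/\log\log x}$, and let $\xi_q$ be the weights of Input~\ref{in:sieve} for the roots of $P$ modulo the primes in $(z,x^\eta]$. Extend $\rho$ multiplicatively and define
\[
 \nu(n)=\nu_z(n)\,\frac{\sum_{q\mid P(n)}\xi_q}{\sum_q\xi_q\rho(q)/q}.
\]
This function is nonnegative and periodic, with mean one. If $P(n)$ has no prime factor up to $x^\eta$, then $\nu(n)\ge1/(2\Delta(x^\eta))\gg(\log x)^\ell$. For $1\le n\le2x$, a nonzero value $P(n)$ has at most $(\deg P+1)\log\log x$ prime factors above $z$. Hence $\nu(n)\le(\log x)^{2\deg P+2}$ in this range.

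We remove the sifting primes in stages. Let $4\le L\le(\log x)^{1/2}$, and put
\[
 y=e^L,\qquad
 \nu^+=\begin{cases}\nu_{\exp(L^2)},&L\le(\log x)^{1/4},\\ \nu,&L>(\log x)^{1/4},\end{cases}
 \qquad \sigma=\nu^+-\nu_y.
\]
In both cases $\nu^+=\nu_y\varpi$, where $\varpi(n)$ has mean one and depends only on which primes in $(y,\exp(L^4)]$ divide $P(n)$. For large $L$,
\begin{equation}\label{eq:sigma}
 |\sigma(n)|\le L^B\qquad(1\le n\le2x).
\end{equation}

\begin{proposition}[One stage]\label{prop:stage}
There is $c=c(P)>0$ with the following property. Let $h_1,h_2,H,f_1,f_2,I$ be as in Theorem~\ref{thm:transfer}, and suppose $\log H\le L^{A_0}$. Then
\[
 \sum_{n\in I}\sigma(n)f_1(n+h_1)f_2(n+h_2)\ll x(\log L)^{-c}.
\]
\end{proposition}

Apply this with $L=(\log w)^{2^i}$ for $i=0,1,\dots$, up to and including the first value above $(\log x)^{1/4}$. The weights telescope and the errors form a geometric series. This gives Theorem~\ref{thm:transfer}(2).

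The proposition is trivial for bounded $L$, so from now on $L$ is large. Put
\[
 h=h_2-h_1,\qquad Z_t=L^{100^{-t}}\ \ (0\le t\le6),\qquad y_0=e^{Z_6}.
\]
Then $1/y_0=O(L^{-\infty})$. Let $\cG$ be the set of primes in $(y_0,y]$ that do not divide $hP(-h_1)P(-h_2)$. Only $O(L^{A_0})$ primes are excluded, and their reciprocals sum to $O(L^{-\infty})$. The \emph{anatomy} of $n$ is the pair $(e,e')$, where $e$ and $e'$ are the largest divisors of $n+h_1$ and $n+h_2$ composed of primes in $\cG$. Finally put
\begin{equation}\label{eq:T}
 T_t=L^{\kappa3.5^t}\quad(0\le t<s),\qquad T_{s+i}=L^{3D2^i}\quad(0\le i<r).
\end{equation}

\subsection{Sums along linear forms}

\begin{lemma}\label{lem:model}
Let $Q$ be composed of primes in $\cG$. Let $n_1(m),\dots,n_J(m)$, with $J\le2^{s+r+1}$, be integer linear polynomials whose leading coefficients are positive and composed of primes dividing $Q$. Let $\Psi(m)$ be either $1$, or the indicator that no $p\in\cG$ with $p\nmid Q$ divides $\prod_i(n_i(m)+h_1)(n_i(m)+h_2)$. Let each $\phi_i$ be one of $1,\nu_y,\nu^+$. Then for any interval $I'$, of length $|I'|$,
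\[
 \sum_{m\in I'}\Psi(m)\prod_i\phi_i(n_i(m))
 =|I'|\,\E\Bigl[\Psi\prod_i\phi_i(n_i)\Bigr]+O\bigl(|I'|L^{-\infty}+x^{1/2}\bigr),
\]
where $\E$ is the mean over a complete period.
\end{lemma}

\begin{proof}
Expand the sums over $\xi_q$, if any occur. There are at most $x^{1/10}$ tuples $(q_i)$. Each confines $m$ to certain classes to a modulus at most $x^{1/10}$ whose prime factors exceed $z$.

On each class there remains a sieve by the primes up to $\exp(L^2)$ or $z$, according to the case in the definition of $\nu^+$. Each prime removes $O(1)$ classes, or else all classes, in which event both sides vanish. Use Input~\ref{in:sieve} with level $x^{1/10}$. Then $k\ge\frac1{10}\log L$, so the relative error is $O(L^{-\infty})$. The remainders total $O(x^{1/2})$.

The normalizing factors are $L^{O(1)}$. When the $\xi_q$ occur, the densities of the classes sum to at most $\prod_{z<p\le x}(1+O(1/p))\le L^{O(1)}$. So the main terms have absolute sum at most $|I'|L^{O(1)}$, and the lemma follows.
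\end{proof}

The case $J=1$, $n_1(m)=m$, $\Psi=1$ completes the proof of Theorem~\ref{thm:transfer}(1).

\section{Matching divisors}\label{sec:divisors}

Split the primes of $\cG$ with $\log p\le Z_5$ into three sets. Let $\cB$ contain those congruent to $1$ modulo $101$, let $\cL$ contain those congruent to $2$, and let $\cR$ contain the rest.

\begin{proposition}[Good anatomies]\label{prop:good}
There are at most $L$ disjoint classes of anatomies, whose members we call good, such that
\begin{equation}\label{eq:bad}
 \sum_{\substack{n\le2x\\ \text{anatomy of $n$ not good}}}\bigl(\nu^+(n)+\nu_y(n)\bigr)\ll x(\log L)^{-c}
\end{equation}
for some $c=c(P)>0$. A good anatomy $(e,e')$ has $ee'$ squarefree and $\omega(ee')\le3\log L$, and it is equipped with factors
\[
 u\,g\,\alpha_0\cdots\alpha_4\mid e,\qquad v\,\gamma_0\cdots\gamma_{s+r-1}\mid e'.
\]
Each class has parameters $W,W'$ and $Y\ge Z_6$ for which the following hold.
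\begin{itemize}
\item[(G1)] The factors $u,v$ are composed of primes in $\cB$, and the other factors contain no such prime. Also $\omega(u),\omega(v)\ge\beta\log L$.
\item[(G2)] We have $\log(ug)=W+O(1)$ and $\log v=W'+O(1)$. With $W_0=W$ and $W_t=2^{t-1}(W+W')$ for $t\ge1$,
\[
 \log\gamma_t=W_t+\log(\alpha_t\cdots\alpha_4)-\log T_t+O(1)\qquad(0\le t\le4).
\]
\item[(G3)] We have $\log g\le Y\le\log u$ and $\log(uv)\le3Y$. Let $g_1,\dots,g_8$ and $\gamma_t$, with $t\ge5$, come from any members of the class. Then for every $\tau\in[Y/2,\,2^{s+r+3}Y]$ the integer $g_1\cdots g_8\gamma_t$ has a divisor $\Gamma$ with $|\log\Gamma-\tau|\le1$.
\end{itemize}
\end{proposition}

We work in the following model. Let $\Pi,\Pi'$ be independent Poisson processes on $\cG$ with intensity $1/p$ at $p$, and let $e,e'$ be the products of their points.

\subsection{A Fourier estimate}
The next lemma follows the method of \cite{MT}.

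\begin{lemma}\label{lem:fourier}
There is an absolute $a\ge1$ with the following property. Let $Z=Z_t$ with $0\le t\le5$, let $Z^{1/2}\le S\le Z$, and let $2\le K\le\log L$. If $t\le4$, put $k=2$ and take the points of $\Pi$ and $\Pi'$ together. If $t=5$, put $k=8$ and take the points of $\Pi\cap\cR$. Let $\mathcal X$ consist of those points with $Z^{1/100}<\log p\le S$. Then with probability $1-O(1/K)$,
\begin{equation}\label{eq:regular}
 \sum_{p\in\mathcal X}\log p\le KS,\qquad
 \int_{|\theta|\ge K^a/S}\ \prod_{p\in\mathcal X}\cos^k\Bigl(\frac{\theta\log p}2\Bigr)\frac{d\theta}{1+\theta^2}\le\frac1{K^2S}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from Markov's inequality. For the second, the range $|\theta|>S^2$ contributes $O(S^{-2})$. By symmetry it remains to treat the blocks $\Theta\le\theta\le2\Theta$ with $\Theta=2^jK^a/S\le S^2$.

For such a block put $S'=\max(1/\Theta,Z^{1/100})$ and $E=\log(S/S')$. Retain only the points with $S'<\log p\le S$. Their number is Poisson with mean $\iota E+o(1)$, where $\iota=2$ if $t\le4$ and $\iota=0.98$ if $t=5$. It is at least $0.9\iota E$ except with probability $O(\exp(-c_1E))$, where $c_1>0$ is absolute. Summed over the distinct values of $S'$, these probabilities total $O(K^{-ac_1})$.

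Given their number, the retained points are independent. We have $\theta S'\ge1$ and $\theta\le2S^2$. By the prime number theorem, the sum of $\cos(j\theta\log p)/p$ over the eligible primes is therefore $O(1)$ for $1\le j\le4$. So each factor in \eqref{eq:regular} has mean $m_k+O(1/E)$, where $m_2=1/2$ and $m_8=35/128$. In both cases $0.9\iota\log(1/m_k)>1.1$. Off the exceptional event, the product thus has expectation $O(\exp(-1.1E))$.

The blocks with $S'=1/\Theta$ contribute $\ll\sum_\Theta\Theta(S\Theta)^{-1.1}\ll K^{-a/10}/S$ to the expected integral. The others contribute $\ll(S/Z^{1/100})^{-1.1}\le S^{-1.07}$. Markov's inequality finishes the proof if $a$ is large.
\end{proof}

Call the scale $S$ \emph{regular} if \eqref{eq:regular} holds. Note that $\prod_{p\in\mathcal X}|\cos(\frac12\theta\log p)|$ is the modulus of the characteristic function of the logarithm of a uniformly chosen subproduct of $\mathcal X$. This remains so if some primes are replaced by their reciprocals. We smooth such distributions with $\psi(\tau)=\max(0,1-|\tau|)$, for which $\widehat\psi(\theta)\ll(1+\theta^2)^{-1}$.

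\subsection{Proof of Proposition~\ref{prop:good}}
The conditions that $ee'$ be squarefree and that $\omega(ee')\le3\log L$ fail with probability at most a negative power of $L$. We expose the ranges $Z_{t+1}<\log p\le Z_t$ in the order $t=5,4,\dots,0$, and discard the outcome as soon as one of these conditions fails.

In the range with top $Z=Z_t$ we use the scales
\[
 S_j=Z^{1/2}K^{(2a+8)j}\le Z^{3/4},\qquad j\ge1.
\]
There are $j_0\asymp\log L/\log K$ of them. At each regular scale $S$ we make a trial involving only primes with $SK^{-2a-3}<\log p\le SK^5$. These windows are disjoint. We shall see that, given everything examined before it, each trial succeeds with probability at least $K^{-C_1}$, where $C_1=C_1(s,r)\ge1$. Take $K=(\log L)^{1/(2C_1)}$. By Lemma~\ref{lem:fourier} and Markov's inequality, at least half of the scales are regular except with probability $O(1/K)$. So some trial succeeds, except with probability
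\[
 O(1/K)+(1-K^{-C_1})^{j_0/2}\ll1/K.
\]

\emph{The range $t=5$.} Put $Y=K^2S$ and $S_*=SK^{-2a-3}$. The trial asks for a point $p_*\in\Pi\cap\cB$ with $Y<\log p_*\le2Y$. It also asks that each interval
\[
 (2^{i/2}S_*,\,2^{(i+1)/2}S_*],\qquad i\ge0,\quad 2^{i/2}S_*\le2K^4S,
\]
contain the logarithms of at least $s+r$ points of $\Pi'\cap\cL$. These are $O(\log K)$ independent events, each of probability $\gg_{s,r}1$, and they do not involve $\cR$. So the success probability is as claimed.

After a success, let $g=\prod_{p\in\mathcal X}p$. For $t\ge5$ let $\gamma_t$ be a product of one prime from each of these intervals, using different primes for different $t$. Let $u/p_*$ and $v$ be the products of the points of $\Pi\cap\cB$ and $\Pi'\cap\cB$ with $\log p\le Z^{1/4}$. Their numbers are Poisson with mean $(2.4+o(1))\beta\log L$. Hence (G1) fails with probability at most a negative power of $L$. The size conditions in (G3) are clear.

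For the rest of (G3), let $g_1,\dots,g_8$ satisfy \eqref{eq:regular} at the same scale $S$. Choose a uniform divisor of each independently, and let $\Phi$ be the distribution of the logarithm of their product, convolved with $\psi$. Then $\Phi$ has integral one and is supported in $[-1,8KS+1]$, so $\max\Phi\ge1/(9KS)$. Fourier inversion, H\"older's inequality and \eqref{eq:regular} give
\[
 |\Phi(\tau)-\Phi(\tau')|\ll\frac{K^{2a}|\tau-\tau'|}{S^2}+\frac1{K^2S}.
\]
Thus $\Phi>0$ on some interval of length $SK^{-2a-2}$. Every point of that interval is within $1$ of the logarithm of a divisor of $g_1\cdots g_8$.

The logarithms of the primes of $\gamma_t$ start below $2S_*$ and end above $K^4S$, and each is at most twice its predecessor. So their subset sums have gaps at most $2S_*<SK^{-2a-2}$ throughout $[0,K^4S]$. Combining the two kinds of divisors reaches every $\tau\in[9KS,K^4S-1]$ to within $1$. This proves (G3).

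\emph{The ranges $t\le4$.} Define $W=\log(ug)$ and $W'=\log v$ for the moment. We need
\[
 \log(\gamma_t/\alpha_t)=\tau+O(1),\qquad \tau=W_t+\log(\alpha_{t+1}\cdots\alpha_4)-\log T_t.
\]
The target $\tau$ is determined by the earlier ranges, and $|\tau|\ll Z_{t+1}\log L=o(S)$.

Condition on all points with $\log p\le S$. Let $e_1$ and $e_2$ be uniform subproducts of the points of $\mathcal X$ that come from $\Pi$ and from $\Pi'$. Let $\Phi$ be the distribution of $\log(e_1/e_2)$, convolved with $\psi$. By Plancherel and \eqref{eq:regular}, $\int\Phi^2\ll K^a/S$. Hence the set $\mathcal O=\{\Phi>0\}$ has measure $\gg SK^{-a}$. It lies in $[-KS-1,KS+1]$ and is a union of intervals of length $2$.

The trial asks for a point $p_1\in\Pi$ with $4KS<\log p_1\le5KS$, and then for a point $p_2\in\Pi'$ with $\log p_2\in\tau+\log p_1+\mathcal O$. The last set lies in $(2KS,7KS]$, so the trial succeeds with probability $\gg K^{-a-1}$. We then take $\alpha_t=e_1p_1$ and $\gamma_t=e_2p_2$ for suitable $e_1,e_2$.

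Make all choices by fixed rules. Classify the good anatomies by the scale $S$ used in the range $t=5$, and by the integer parts of $\log(ug)$ and $\log v$, which now serve as $W$ and $W'$. There are at most $L$ classes, and their union has probability $1-O(1/K)$.

\emph{Return to the integers.} Let $\phi$ be $\nu_y$ or $\nu^+$. Under the density $\phi$ on a complete set of residues, the primes $p\in\cG$ behave independently. The events $p\,\|\,n+h_1$ and $p\,\|\,n+h_2$ are disjoint, and each has probability $1/p+O(1/p^2)$. Higher powers have probability $O(1/p^2)$. So the law of the anatomy is within $O(1/y_0)$ of the Poisson model in total variation.

For each good $(e,e')$, apply Lemma~\ref{lem:model} with $J=1$ to the relevant classes modulo $Q=(ee')^2$. There are $\exp(O(L\log L))=x^{o(1)}$ classes in all, and $\sum1/(ee')\le L^{O(1)}$. Hence the integers $n\le2x$ of good anatomy have $\phi$-weight $2x(1-O(1/K))$. The same lemma gives total weight $2x(1+O(L^{-\infty}))$. This proves \eqref{eq:bad}.\qed

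\section{Chains and the doubling inequality}\label{sec:chains}

Fix one class from Proposition~\ref{prop:good}.

\subsection{Definition of chains}
For $0\le t\le s+r$ we define a set $\cN_t$ of \emph{chains of level $t$}. A chain is a tuple $\bn$ of $2^t$ integers of $I$, called its \emph{leaves}, whose anatomies lie in the class. It has
\begin{itemize}
\item positive integer \emph{endpoints} $N$ and $N'=N+jh$, where the \emph{gap} $j$ is a nonzero integer;
\item \emph{marks} $U$ and $V$, with $UV$ squarefree;
\item a list of \emph{reserve factors} at each endpoint, each entry being the factor $g$ of a leaf. We write $R$ and $R'$ for the products of the two lists.
\end{itemize}
With $\alpha_i,\gamma_i$ taken from the first leaf, these data will satisfy
\begin{equation}\label{eq:divis}
 UR\prod_{t\le i\le4}\alpha_i\ \Big|\ N,\qquad VR'\prod_{t\le i<s+r}\gamma_i\ \Big|\ N'.
\end{equation}

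A chain of level $0$ is any $n\in I$ with anatomy in the class. Its data are $N=n+h_1$, $N'=n+h_2$, $j=1$, $U=u$, $V=v$, $R=g$ and $R'=1$.

To a chain of level $t<s+r$ we attach divisors $A\mid N$ and $\Gamma\mid N'$. First,
\[
 A=\begin{cases}UR\,\alpha_t\cdots\alpha_4,&t\le4,\\ UR,&5\le t<s,\\ U,&s\le t<s+r.\end{cases}
\]
For $t\le4$ let $\Gamma=\gamma_t$. For $t\ge5$, multiply $\gamma_t$ by the first eight reserve factors at $N'$, and let $\Gamma$ be the least divisor of this product with $|\log(A/\Gamma)-\log T_t|\le1$. It exists by (G3), since $Y\le\log A\le2^{t+2}Y$ and $\log T_t\le Y/2$. The eight factors are then called \emph{spent}.

Two chains $\bn,\wt\bn\in\cN_t$ are \emph{joinable} if $\Gamma=\wt\Gamma$ and $N/A=\wt N/\wt A$. For such a pair put
\begin{equation}\label{eq:join}
 M=\frac{A\wt N'}\Gamma,\qquad M'=\frac{\wt AN'}\Gamma,\qquad j^*=\frac{\wt Aj-A\wt j}\Gamma.
\end{equation}
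Then $M'-M=j^*h$. Since $(\Gamma,h)=1$, the number $j^*$ is an integer.

The concatenation $(\bn,\wt\bn)$ of a joinable pair is a chain of level $t+1$ if
\begin{equation}\label{eq:keep}
 j^*\ne0,\qquad (UV,\wt U\wt V)=1,
\end{equation}
and if, in the case $t<s$, the number $j^*$ equals one value $j_{t+1}$ to be chosen in Section~\ref{sec:discharge}. Its endpoints are $M,M'$, its gap is $j^*$, and its marks are $U\wt V$ and $\wt UV$. The list at $M$ consists of the reserve factors included in $A$ and the unspent ones at $\wt N'$. The list at $M'$ consists of those included in $\wt A$ and the unspent ones at $N'$. The relations \eqref{eq:divis} persist.

Each list has $2^{t-1}$ entries for $1\le t\le5$, and $2^{t-2}+8$ entries for $5\le t\le s$. After level $s$ it loses eight entries at each step. As $8r=2^{s-2}$, eight entries are available whenever they are needed.

For $1\le t\le4$, the number $UR$ is a product of $2^{t-1}$ factors $ug$ and $2^{t-1}$ factors $v$. By (G2), and by the choice of $\Gamma$ for $t\ge5$,
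\begin{equation}\label{eq:ratio}
 A/\Gamma\asymp T_t\qquad(0\le t<s+r).
\end{equation}
So there are numbers $X_t\asymp xT_0\cdots T_{t-1}$ such that all chains of level $t$ have
\begin{equation}\label{eq:sizes}
 N,N'\le X_t,\qquad |j|\ll X_t/x\le L^{O(1)}.
\end{equation}
The same bounds at level $t+1$ hold for $M,M',j^*$ in \eqref{eq:join}. In particular, no prime of $\cG$ divides a nonzero gap.

All the data of a chain, apart from its leaves and endpoints, are determined by the anatomies of its leaves.

\subsection{Counting chains}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item At most $L^{O(1)}$ chains of level $t$ have given endpoints. At most $L^{O(1)}$ joinable pairs have given values $M\ne M'$.
\item For $t\le s$, at most $L^{3t2^t}$ chains of level $t$ have given endpoints, and $|\cN_t|\le2xL^{3t2^t}$.
\item For $0\le i\le r$, we have $|\cN_{s+i}|\le2X_{s+i}L^{(3+3s2^s)2^i}$.
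\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq:join}, $MM'$ divides $NN'\wt N\wt N'$. By induction, $MM'$ has at most $3\cdot2^{t+1}\log L$ prime factors in $\cG$, counted with multiplicity. So $M$ and $M'$ leave at most $L^{3\cdot2^{t+1}}$ choices for $A\mid M$ and $\wt A\mid M'$. If $j^*\ne0$, these and $j,\wt j$ determine $\Gamma$, and hence the endpoints of $\bn$ and $\wt\bn$. There are $L^{O(1)}$ choices for $j,\wt j$, and only one if $t\le s$. Induction gives (1) and the first part of (2).

If $t<s$, then $\bn$ and the prescribed gaps determine $\wt A$ through \eqref{eq:join}, and hence the endpoints of $\wt\bn$. So $|\cN_{t+1}|\le|\cN_t|L^{3t2^t}$, which gives the second part of (2).

A chain of level $s+i$ is a concatenation of $2^i$ chains of level $s$. Fix their marks $U_k,V_k$. This fixes all later marks, and so all the divisors $A$ used from level $s$ onward. It also fixes all later gaps and all divisors $\Gamma$. Indeed, in the equation $j^*\Gamma=\wt Aj-A\wt j$ the nonzero integer $j^*$ has no prime factor in $\cG$, while $\Gamma>0$ is composed of such primes, so the right side determines both.

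The first endpoint $N$ of the whole chain now determines the endpoints of its $2^i$ constituents. It satisfies $U\mid N$ and $V\mid N+jh$, where $UV=\prod_kU_kV_k\le x$ is squarefree. So there are at most $2X_{s+i}/\prod_kU_kV_k$ choices for $N$. The sum of $1/m$ over all $m$ composed of primes in $\cG$ is $O(L)$. Summing over the marks and applying (2) to each constituent gives (3).
\end{proof}

\subsection{The leaves as linear forms}

\begin{lemma}\label{lem:steps}
Fix the anatomies of the leaves of a chain. There are rationals $d_i>0$ and $o_i$ such that every chain with these anatomies satisfies
\begin{equation}\label{eq:leaf}
 d_i(n_i+h_1)=N+o_ih\qquad(1\le i\le2^t).
\end{equation}
Conversely, integers $n_i\in I$ that have these anatomies and satisfy \eqref{eq:leaf} for some $N$ form a chain with first endpoint $N$. Each $d_i$ is a ratio of products of $O(1)$ divisors of the entries of the anatomies, and $o_i\ll\exp(O(L\log L))$. The numbers $d_i$ are distinct.
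\end{lemma}

\begin{proof}
At level $0$ take $d_1=1$ and $o_1=0$. In a join,
\[
 M=\frac{\wt A}\Gamma(N+jh)-j^*h=\frac A\Gamma(\wt N+\wt jh),
\]
and the second equality is equivalent to $N/A=\wt N/\wt A$. So we multiply the numbers $d_i$ of $\bn$ by $\wt A/\Gamma$, and those of $\wt\bn$ by $A/\Gamma$. All claims but the last follow by induction.

Let $d_i^\flat$ be the part of $d_i$ composed of primes in $\cB$. By (G1), a join produces the integers $d_i^\flat\wt U$ and $\wt d_i^{\,\flat}U$. We show by induction that the $d_i^\flat$ are distinct, that their prime factors divide $UV$, and that each of $U,V$ has a prime factor dividing no $d_i^\flat$. This is clear at level $0$.

In a join, $UV\wt U\wt V$ is squarefree. The special prime of $U$ divides every $\wt d_i^{\,\flat}U$ and no $d_i^\flat\wt U$, which gives distinctness. The special primes of $\wt V$ and $V$ divide none of the new integers, so they serve for the new marks.
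\end{proof}

\subsection{Cancellation in the sieve weight}
For a chain $n$ of level $0$ with anatomy $(e,e')$, put $\chi(n)=\sigma(n)f_1(e)f_2(e')$. For higher levels put $\chi(\bn,\wt\bn)=\chi(\bn)\overline{\chi(\wt\bn)}$.

\begin{lemma}[Mean square]\label{lem:meansquare}
Partition $\cN_t$ into cells according to the value of $(N,N')$, or, if $t<s+r$, according to the value of $(N,N',A,\Gamma)$. In either case
\[
 \sum_{\text{cells}}\Bigl|\sum_{\bn\in\text{cell}}\chi(\bn)\Bigr|^2\ll L^{B2^{t+1}}|\cN_t|+x.
\]
\end{lemma}

\begin{proof}
Expand the square as a sum over pairs $(\bn,\wt\bn)$ in a common cell, with leaves $n_1,\dots,n_J$, where $J=2^{t+1}$. By Lemma~\ref{lem:count}(1) there are at most $xL^{O(1)}$ pairs.

Fix the anatomies of all leaves, and let $Q$ be a large fixed power of the product of their entries. Fix also the class of $n_1$ modulo $Q$, and write $n_1=Qm+m_0$ with $0\le m_0<Q$. This divides the pairs into $\exp(O(L\log L))=x^{o(1)}$ nonempty \emph{families}.

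By Lemma~\ref{lem:steps}, the leaves in a family are integer linear polynomials $n_i(m)$, with leading coefficients $Qd_1/d_i$. These coefficients are composed of primes dividing $Q$, and they are divisible by the square of each such prime. So the anatomies are automatically correct at the primes dividing $Q$. The family therefore corresponds exactly to the $m$ in an interval $I'$ with $\Psi(m)=1$, where $\Psi$ is the indicator in Lemma~\ref{lem:model}. Its contribution is a constant of modulus at most one times
\begin{equation}\label{eq:family}
 \sum_{m\in I'}\Psi(m)\prod_{i\le J}\sigma(n_i(m)).
\end{equation}
Since $\E\Psi\ge L^{-O(1)}$, Lemma~\ref{lem:model} bounds $|I'|$ by $L^{O(1)}$ times the size of the family, plus $x^{1/2+o(1)}$. Hence
\begin{equation}\label{eq:lengths}
 \sum_{\text{families}}|I'|\le xL^{O(1)}.
\end{equation}

Suppose that $P(n_i(m))$ and $P(n_k(m))$ have a common complex root, where $i\ne k$. Then $P_{j_1}(n_i(m))$ and $P_{j_2}(n_k(m))$ are proportional for some $j_1,j_2$. The ratio is $(d_k/d_i)^{\deg P_{j_1}}$ times a quotient of leading coefficients, and no prime of $\cG$ divides those coefficients. If $d_i\ne d_k$, a prime of $\cG$ therefore divides $P(n_i(m))P(n_k(m))$ for every integer $m$, and \eqref{eq:family} vanishes. If $d_i=d_k$, then the two leaves belong to different chains, by Lemma~\ref{lem:steps}, and $n_i-n_k$ is a difference of two roots of $P$.

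Consider first the families in which every leaf of $\wt\bn$ differs from a leaf of $\bn$ by a difference of roots of $P$. Together they contain $O(|\cN_t|)$ pairs. By \eqref{eq:sigma} they contribute $O(L^{B2^{t+1}}|\cN_t|)$.

In any other family with a nonzero contribution, there is an index $k$ such that $P(n_k(m))$ has nonzero resultant with every $P(n_i(m))$, $i\ne k$. The logarithms of the absolute values of these resultants are $O(L\log L+\log H)$, so only $L^{O(1)}$ primes divide one of them.

Let $m$ be uniform on a complete period, and let $y<p\le\exp(L^4)$. Each event $p\mid P(n_i(m))$ has probability $\rho(p)/p$. If $p$ divides no resultant, the event for $i=k$ is disjoint from the others. Replacing it by an independent copy then changes their joint law by $O(1/p^2)$ in total variation. For the remaining primes the change is $O(1/p)$. The total change is $L^{O(1)}/y$.

After the replacement, $\prod_i(\varpi(n_i)-1)$ has mean zero, because $\varpi$ has mean one. Before and after, it has second moment $L^{O(1)}$. Indeed, $\varpi\le L^{O(1)}$ if $L\le(\log x)^{1/4}$, and otherwise $\varpi(n)\le L^{O(1)}2^{\#\{z<p\le x^\eta:\ p\mid P(n)\}}$. By Cauchy--Schwarz,
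\[
 \E\prod_i(\varpi(n_i)-1)=O(L^{-\infty}).
\]
Now $\sigma=\nu_y(\varpi-1)$, and the factor $\Psi\prod_i\nu_y(n_i)\le L^{O(1)}$ depends only on primes up to $y$. So Lemma~\ref{lem:model} bounds \eqref{eq:family} by $O(|I'|L^{-\infty}+x^{1/2})$. By \eqref{eq:lengths}, these families contribute $O(x)$.
\end{proof}

\subsection{The doubling inequality}
Let $F_0(N)$ and $G_0(N)$ be the values of $f_1$ and $f_2$ at the largest divisor of $N$ that has no prime factor in $\cG$. Put $F_{t+1}=\overline{G_t}$ and $G_{t+1}=G_t$. These functions are bounded by $1$, and they are unchanged on multiplication by primes of $\cG$. Define
\[
 \Sigma_t=\sum_{\bn\in\cN_t}\chi(\bn)F_t(N)G_t(N').
\]
Then $\Sigma_0$ is the contribution of our class to the sum in Proposition~\ref{prop:stage}. Let $\Sigma_{t+1}^*$ be the sum of $\chi(\bn)\overline{\chi(\wt\bn)}F_{t+1}(M)G_{t+1}(M')$ over all joinable pairs in $\cN_t$ that satisfy \eqref{eq:keep}. For $t\ge s$ it equals $\Sigma_{t+1}$.

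\begin{lemma}\label{lem:doubling}
For $0\le t<s+r$,
\begin{equation}\label{eq:doubling}
 \frac{T_t|\Sigma_t|^2}{LX_t}\ll|\Sigma_{t+1}^*|+L^{B2^{t+1}}|\cN_t|+x.
\end{equation}
\end{lemma}

\begin{proof}
Group the chains by $m=N/A$ and $\Gamma$, and note that $F_t(N)=F_t(m)$. By \eqref{eq:ratio}, $m\ll X_t/(T_t\Gamma)$. So there are $O(LX_t/T_t)$ groups. By Cauchy--Schwarz, the left side of \eqref{eq:doubling} is
\[
 \ll\sum_{\bn,\wt\bn\text{ joinable}}\chi(\bn)\overline{\chi(\wt\bn)}\,G_t(N')\overline{G_t(\wt N')}.
\]
Here $G_t(N')=G_t(M')$ and $G_t(\wt N')=G_t(M)$. The pairs satisfying \eqref{eq:keep} therefore give $\Sigma_{t+1}^*$.

Since $j,\wt j$ have no prime factor in $\cG$, the equation $j^*=0$ means that $A=\wt A$ and $j=\wt j$. So the pairs with $j^*=0$ are exactly those with equal $(N,N',A,\Gamma)$. Lemma~\ref{lem:meansquare} bounds their sum.

For the remaining pairs, $p^2\mid MM'$ for some $p\in\cG$. As $p\nmid j^*h$, one of $M,M'$ is divisible by $p^2$. By \eqref{eq:sizes}, Lemma~\ref{lem:count}(1) and \eqref{eq:sigma}, they contribute at most $xL^{O(1)}/y_0\ll x$.
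\end{proof}

\section{Parameter discharge and proof of the transference theorem}\label{sec:discharge}

There are at most $L$ classes. In view of \eqref{eq:bad}, Proposition~\ref{prop:stage} follows if every class has $|\Sigma_0|\le xL^{-2}$. Suppose that this fails for some class.

\subsection{The first $s$ steps}
We choose $j_1,\dots,j_s$ in turn so that
\begin{equation}\label{eq:first}
 |\Sigma_t|\ge xL^{-0.28\kappa3.5^t}\qquad(0\le t\le s).
\end{equation}
This holds for $t=0$. Suppose it holds for some $t<s$. By \eqref{eq:T},
\[
 X_t\ll xL^{0.4\kappa(3.5^t-1)}.
\]
So the left side of \eqref{eq:doubling} is $\gg xL^{0.04\kappa3.5^t}$. By Lemma~\ref{lem:count}(2), the last two terms on the right are $O(xL^{(3t+2B)2^t})$. They are negligible, since $0.04\kappa=4B+40$ and $t2^t\le3.5^t$.

At this level $j=\wt j$ is fixed and coprime to $\Gamma$. So $j^*$ is $j$ times the integer $(\wt A-A)/\Gamma$, and it takes $O(T_t)$ values. One nonzero value $j_{t+1}$ therefore gives
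\[
 |\Sigma_{t+1}|\gg xL^{-0.96\kappa3.5^t}.
\]
Since $0.28\cdot3.5=0.98$, this proves \eqref{eq:first} at level $t+1$.

\subsection{The last $r$ steps}
Put $\delta_i=|\Sigma_{s+i}|/X_{s+i}$. We claim that
\begin{equation}\label{eq:second}
 \delta_i\ge L^{2-D2^i}\qquad(0\le i\le r).
\end{equation}
For $i=0$, \eqref{eq:first} gives $\delta_0\ge L^{-0.68D}$, which is enough. By Lemma~\ref{lem:count}(3) and the inequality $3+(3s+2B)2^s\le D$,
\begin{equation}\label{eq:diagonal}
 L^{B2^{s+i+1}}|\cN_{s+i}|+x\ll X_{s+i}L^{D2^i}.
\end{equation}
If \eqref{eq:second} holds for some $i<r$, then the left side of \eqref{eq:doubling} at level $s+i$ is at least $X_{s+i}L^{3+D2^i}$. So \eqref{eq:diagonal} is negligible, and $\delta_{i+1}\gg\delta_i^2/L$. This proves \eqref{eq:second} at $i+1$.

\subsection{The contradiction}
At level $s+r$ the mark $U$ is squarefree and is a product of $2^{s+r}$ factors of type $u$ or $v$. By (G1), every first endpoint has at least $k=\lceil2^{s+r}\beta\log L\rceil$ distinct prime factors in $\cG$. We have $\sum_{p\in\cG}1/p\le\log L$. By \eqref{eq:s}, the proportion of integers up to $X_{s+r}$ with this property is at most
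\[
 \frac{(\log L)^k}{k!}\le\Bigl(\frac{3}{2^{s+r}\beta}\Bigr)^k\le2^{-rk}\le L^{-7D2^r}.
\]
By \eqref{eq:sizes} there are $O(L^{3D2^r})$ possible gaps. So the chains of level $s+r$ have $O(X_{s+r}L^{-4D2^r})$ different pairs of endpoints. Cauchy--Schwarz, Lemma~\ref{lem:meansquare} and \eqref{eq:diagonal} give
\[
 \delta_r^2\ll L^{-4D2^r}L^{D2^r}=L^{-3D2^r}.
\]
For large $L$ this contradicts \eqref{eq:second}. Proposition~\ref{prop:stage} and Theorem~\ref{thm:transfer} follow.\qed

\section{Consequences and the remaining pointwise problem}\label{sec:consequences}

Only $O(x^\eta\log x)$ integers $n\le2x$ make some $P_j(n)$ a power of a prime up to $x^\eta$. For all other $n\le2x$, Theorem~\ref{thm:transfer}(1) gives $\Lambda_P(n)\ll\nu(n)$. Hence, for any $\phi\ge0$ and $I\subseteq[1,2x]$,
\begin{equation}\label{eq:majorant}
 \sum_{n\in I}\Lambda_P(n)\phi(n)\ll\sum_{n\in I}\nu(n)\phi(n)+x^{1/2}\|\phi\|_\infty.
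\end{equation}
In particular $\sum_{n\le2x}\Lambda_P(n)\ll x$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mr}]
We may assume that $H$ is a large integer. For Theorem~\ref{thm:main}, take $I=[1,x]$ and choose unimodular $c_h$ with $c_h\cC_x(h;b)=|\cC_x(h;b)|$. Put
\[
 \mathcal S(n)=\frac1H\sum_{h\le H}c_h\lambda(n+h),
\]
or the same with $\mu$. For Theorem~\ref{thm:mr}, take $I=(x,2x]$ and let $\mathcal S(n)$ be the difference inside the absolute value. In both cases Input~\ref{in:mr} gives
\[
 \sum_{n\in I}|\mathcal S(n)|^2\ll x(\log H)^{-c_0},
\]
and we may assume $c_0\le1/2$.

Let $\log w=(\log H)^{c_0/(2\ell)}$. Expand $|\mathcal S(n)|^2$ as an average over pairs $(h_1,h_2)$. Each term is a bounded combination of products $f_1(n+h_1)f_2(n+h_2)$ of multiplicative functions, the constant function $1$ being allowed. Theorem~\ref{thm:transfer} applies to all but $O(H)$ of the pairs. Since $\nu_w\ll(\log w)^\ell$, we obtain
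\[
 \sum_{n\in I}\nu(n)|\mathcal S(n)|^2
 \ll(\log w)^\ell\Bigl(\frac x{(\log H)^{c_0}}+\frac xH\Bigr)+\frac{x}{(\log\log w)^c}
 \ll\frac{x}{(\log\log H)^c}.
\]
With \eqref{eq:majorant} this proves Theorem~\ref{thm:mr}. The average in Theorem~\ref{thm:main} is at most $x^{-1}\sum_{n\le x}\Lambda_P(n)|\mathcal S(n)|$. So that theorem follows by Cauchy--Schwarz, with $c/2$ in place of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
The $O(1)$ shifts with $P(-h)=0$ contribute $O(1)$, so we remove them from $\mathcal H$. Let $h_1\ne h_2$ lie in $\mathcal H$. For fixed $w$ the function $\nu_w$ is periodic, and Input~\ref{in:chowla} gives $\sum_{n\le x}\nu_w(n)\lambda(n+h_1)\lambda(n+h_2)=o(x)$. Apply Theorem~\ref{thm:transfer}, and let first $x$ and then $w$ tend to infinity. This gives
\begin{equation}\label{eq:orth}
 \sum_{n\le x}\nu(n)\lambda(n+h_1)\lambda(n+h_2)=o(x).
\end{equation}
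Let $\sum_{h\in\mathcal H}|c_h|^2=1$. By Cauchy--Schwarz, \eqref{eq:majorant} and \eqref{eq:orth},
\[
 \Bigl|\sum_{h\in\mathcal H}c_h\cC_x(h;b)\Bigr|^2
 \ll_P\frac1x\sum_{n\le x}\nu(n)\Bigl|\sum_{h\in\mathcal H}c_h\lambda(n+h)\Bigr|^2+o(1)\ll_P1+o(1).
\]
The terms $o(1)$ may depend on $\mathcal H$, but not on $b$ or $(c_h)$. Taking the supremum over $(c_h)$ proves the theorem.
\end{proof}

We have not proved \eqref{eq:hlc} for any prescribed tuple with three or more factors. The primes enter only through the majorant in \eqref{eq:majorant}, and a majorant cannot rule out that $\Lambda_P$ correlates with a bounded number of translates of $\lambda$. The saving in Theorem~\ref{thm:main} is also weaker than those of \cite{Li22,LT} in their ranges. It is limited here by the probability in \eqref{eq:bad}.

\appendix
\section{Parameter ledger}

The constants are fixed in the order
\[
 P\ \longrightarrow\ (B,\kappa)\ \longrightarrow\ (s,r,D)\ \longrightarrow\ (\eta,C_1,c)\ \longrightarrow\ A_0,
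\]
and only then is $L$ taken large. The exponent $B$ in \eqref{eq:sigma} does not depend on $\eta$, so the choice of $\eta$ after $s$ and $r$ is not circular. Exponents written $O(1)$ may depend on $s$ and $r$, but they are only ever set against savings of size $O(L^{-\infty})$. The exponents that compete in Section~\ref{sec:discharge} are explicit. The first $s$ steps cost $D\asymp3.5^s$ and buy both $2^s$ times as many marked primes and $r\asymp2^s$ further steps. The argument closes because $2^s\cdot2^s$ outgrows $3.5^s$.

\end{document}
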